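\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{The lowest temperature and energy of a gas of virtual photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the gases of virtual photons which reproduce the Casimir force exactly at every separation $d\ge a$, and show that they also give the correct interaction between conductors of arbitrary shape. Their least energy density is $0.237\,\hbar c/a^4$. Every non-increasing distribution among them has a temperature, defined by its slope, with $k_BT\ge\pi\hbar c/8a$, and this constant is optimal. Fermi-Dirac statistics is never exact. To reach a relative accuracy $\epsilon$ it needs $2\pi ak_BT/\hbar c\ge\ln(1/\epsilon)+5\ln\ln(1/\epsilon)-\ln(\pi^6/30)+o(1)$, whatever the affinity, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The question of what the Casimir force says about the population of the vacuum modes has been approached from several sides. The following steps are the ones that concern us:

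\begin{enumerate}

\item In 1948 H. Casimir \cite{Casimir} obtained the pressure $P_C(d)=-\pi^2\hbar c/240d^4$ between perfectly conducting plates a distance $d$ apart. In 1988 P. W. Milonni, R. J. Cook and M. E. Goggin \cite{Milonni} described it as the radiation pressure of virtual photons.

\item In 1996 P. Suppes, A. S. Sant'Anna and J. A. de Barros \cite{Suppes} gave these photons a distribution function $f(k)$. In 1998 Sant'Anna and D. C. Freitas \cite{SF} argued that $f$ should be a Fermi-Dirac function, so that the gas has a temperature $T\ne0$. Their expression for $T$ contains an assumed cutoff and an undetermined affinity $\alpha$, and gives no lower bound.

\item In 2005 S. Bachmann and A. Kempf \cite{BK} studied the map from dispersion relations to Casimir forces in one dimension. They noticed that even powers of $k$ in the energy of a mode do not contribute.

\item In 2006 G. Mahajan, S. Sarkar and T. Padmanabhan \cite{MSP} used several model cutoffs to argue that agreement with $P_C$ down to a separation $a$ needs an energy density of order $\hbar c/a^4$ (see also \cite{Peri}). This is an order of magnitude, with no optimization over the cutoff.

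\item In 2018 M. Maziashvili \cite{Maz} found exponentially small corrections for a cutoff of Fermi-Dirac shape, whose width he took to be of order $1/d$. In 2021 Y. Asai and Y. Sakamura \cite{AS} saw numerically, in a five-dimensional model, that such a cutoff fails when it is too steep.

\item In 2023 \v{S}. Vedl, D. J. George and G. K. Brennen \cite{Vedl} computed the corrections due to wavelet cutoffs. In 2026 L. N. Helou and F. D. Mazzitelli \cite{HM} treated general smooth cutoffs through their asymptotic expansion at large cutoff.

\end{enumerate}

Here we solve the inverse problem for the model of \cite{SF}, assuming nothing about the shape or the smoothness of $f$. We find every gas that gives $P_C$ for all $d\ge a$, equation (\ref{class}). From this we obtain the optimal lower bounds on the energy density, (\ref{rho1}) and (\ref{rho2}), and on the temperature, (\ref{T1}). For the Fermi-Dirac gas we replace $T\ne0$ by the explicit bound (\ref{T2}) and the sharp threshold (\ref{T3}). These last two need only approximate agreement on a finite range of separations. As far as we know, these results are new. The mathematical tools that we borrow are credited where they are used.

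\section{The Pressure of the Gas}

We put $\hbar=c=1$, except in final results. Each mode holds $f(k)$ virtual photons of energy $k/2$. By a {\em gas\/} we mean a measurable $f\ge0$ with finite number density, $\int_0^\infty k^2f\,dk<\infty$, and finite energy density
\begin{equation}
\rho=\frac1{2\pi^2}\int_0^\infty k^3f(k)\,dk .
\end{equation}
Functions that agree almost everywhere are identified.

The pressure on a plate from outside is $\rho/3$. From inside it is \cite{SF}
\[
\frac1{\pi^2d}\sum_{n=1}^\infty\int_0^\infty\!\!dk_x\int_0^\infty\!\!dk_y\,\frac{(nh)^2}{k}f(k),
\]
where $h=\pi/d$ and $k^2=k_x^2+k_y^2+(nh)^2$. Let
\[
G(q)=\int_q^\infty f(k)\,dk,\qquad F(q)=q^2G(q).
\]
In polar coordinates the net pressure becomes
\begin{align}
P(d)&=\frac1{2\pi^2}\Big[h\sum_{n=1}^\infty F(nh)-\int_0^\infty F\,dq\Big]\label{P}\\
&=\frac1{2\pi^2}\int_0^\infty\Big[h\!\sum_{0<nh<k}\!(nh)^2-\frac{k^3}3\Big]f(k)\,dk.\label{kernel}
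\end{align}
The first term in the last bracket lies between $0$ and $k^3$, so
\begin{equation}
-\rho/3\le P(d)\le\rho.\label{crude}
\end{equation}

We now invert equation (\ref{P}). The function $F$ is absolutely continuous, vanishes at $0$ and $\infty$, and satisfies $\int|F'|\le2\int k^2f$. Let $\sigma(x)=x-\lfloor x\rfloor-\frac12$, with $\sigma=0$ at the integers. Integration by parts between consecutive multiples of $h$ gives
\begin{equation}
P(d)=\frac1{2\pi d}\int_0^\infty\sigma(qd/\pi)F'(q)\,dq.\label{saw}
\end{equation}
We use the two series
\[
\sigma(x)=-\sum_{m=1}^\infty\frac{\sin2\pi mx}{\pi m},
\]
\[
\sum_{m=1}^\infty\frac{\mu(m)}m\,\sigma(mx)=-\frac{\sin2\pi x}\pi ,
\]
where $\mu$ is the M\"obius function. The first has uniformly bounded partial sums. The second converges uniformly in $x$, by a theorem of Davenport \cite{Dav}. So both may be integrated term by term against $F'$. With
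\[
\psi(t)=\int_0^\infty F(q)\cos qt\,dq,
\]
one more integration by parts yields
\begin{align}
P(d)&=\frac1{\pi^2}\sum_{m=1}^\infty\psi(2md),\label{poisson}\\
\psi(2d)&=\pi^2\sum_{m=1}^\infty\mu(m)P(md).\label{mobius}
\end{align}
This kind of inversion is known in numerical analysis \cite{Lyness}. What matters here is that it holds for every gas, and that each formula involves only separations not smaller than $d$.

\section{The Exact Distribution Functions}

Which gases give Casimir's law with no correction at all? Fix $a>0$, and call a gas {\em exact\/} if $P(d)=P_C(d)$ for all $d\ge a$. Since $\sum\mu(m)m^{-4}=1/\zeta(4)=90/\pi^4$, equations (\ref{poisson}) and (\ref{mobius}) show that exactness is equivalent to
\begin{equation}
\psi(t)=-6/t^4\qquad(t\ge2a).\label{psi}
\end{equation}

We say that an entire function is {\em of type $r$\/} if it is bounded by $C(1+|z|)^ne^{r|{\rm Im}\,z|}$ for some $C$ and $n$. By the Paley-Wiener-Schwartz theorem \cite{Hor}, these are precisely the tempered distributions whose Fourier transforms are supported in $[-r,r]$. The property survives differentiation and integration, multiplication by $z$, and division by $z$ when the quotient is entire.

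The Fourier transform of $F(|q|)$ is $2\psi(t)$, and that of $|q|^3$ is $12/t^4$ for $t\ne0$. Therefore (\ref{psi}) holds if and only if $F(|q|)+|q|^3$ is of type $2a$. This function is even and vanishes at the origin, so it then equals $q^2N(q)$ with $N$ even and of type $2a$. In other words, exactness means that
\begin{equation}
G(q)=N(q)-q\qquad(q>0)\label{GN}
\end{equation}
for such an $N$. We put $H=N'$; conversely, any primitive of an odd $H$ is even. We conclude that {\em a gas is exact if and only if}
\begin{equation}
f(k)=1-H(k),\quad H\ \text{odd and of type }2a.\label{class}
\end{equation}
In particular, an exact $f$ is necessarily analytic, with $f(0)=1$.

To examine the usual statistics we note that, when $f$ is bounded and decays exponentially,
\begin{equation}
\psi=-(S/t)'',\qquad S(t)=\int_0^\infty f(k)\sin kt\,dk.\label{S}
\end{equation}

\begin{description}

\item[Maxwell-Boltzmann] The function $1-e^{-\alpha-\beta k}$ is not odd, so this gas is never exact. For $f=e^{-\beta k}$ we have $S/t=1/(t^2+\beta^2)$, and
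\begin{equation}
\frac P{P_C}=\frac1{\zeta(4)}\sum_{m=1}^\infty\frac{w(2md/\beta)}{m^4},\label{MB}
\end{equation}
where $w(y)=y^4(y^2-\frac13)/(y^2+1)^3$. This ratio has modulus at most $1$. It tends to $1$ as $d/\beta\to\infty$, as is familiar for the exponential cutoff \cite{Fierz}.

\item[Bose-Einstein] The function $1/(e^{\alpha+\beta k}-1)$ has complex poles, so this gas is never exact. For $\alpha=\ln2$ it equals $\sum_{j\ge1}2^{-j}e^{-j\beta k}$, and $P/P_C\to1$ again. Thus the limiting value of the force does not select Fermi-Dirac statistics, contrary to the argument of \cite{SF}.

\item[Fermi-Dirac] This function also has poles and is never exact. Section \ref{temp} determines how close it can come.

\end{description}

Exact gases do exist, even with $0\le f\le1$. We construct them in Section \ref{energy}.

\section{Conductors of Arbitrary Shape}

Exactness was defined by parallel plates alone, but it extends to other shapes. Take a bounded cavity containing two bodies $B_1$ and $B_2$ at a distance $\delta>a$ from each other. The three surfaces are smooth, connected and perfectly conducting. We label by $12$, $1$, $2$ and $0$ the configurations with both bodies, one body or none. Summing over their nonzero eigenfrequencies, we write
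\[
{\cal T}[g]=\sum g(k^{12}_j)-\sum g(k^1_j)-\sum g(k^2_j)+\sum g(k^0_j).
\]
The interaction energy in quantum electrodynamics (QED) is
\[
U_{\rm QED}=\tfrac12\lim_{\tau\to0^+}{\cal T}[ke^{-\tau k^2}].
\]
In the gas, a displacement does work $\frac12f(k_j)\,dk_j=-\frac12dG(k_j)$ against the radiation pressure of mode $j$. So the interaction energy is $U=-\frac12{\cal T}[G]$. Each of its four sums converges, because the number of modes below $k$ is $O(k^3)$ and $\rho<\infty$.

We first show that the tempered distribution $\Theta(t)={\cal T}[\cos kt]$ vanishes for $|t|<2\delta$. This property of relative wave traces is known for scalar fields \cite{HSW,FS}.

Consider the vector Laplacian with ${\bf n}\times{\bf E}=0$ and $\nabla\cdot{\bf E}=0$ on the surfaces. Its eigenfunctions are the Maxwell modes, the gradients of scalar Dirichlet modes, and one electrostatic field for each body. The electrostatic fields cancel in $\cal T$. It is therefore enough to treat the vector and the Dirichlet Laplacians, and for both of them waves travel at unit speed.

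Let $C^{12},C^1,C^2,C^0$ be the kernels of $\cos(t\sqrt{-\nabla^2})$, extended by zero inside the bodies. Fix a source point at distances $r_1$ and $r_2$ from the bodies, so that $r_1+r_2\ge\delta$. The difference $C^i-C^0$ is a wave that leaves the surface of $B_i$ no earlier than $t=r_i$.

Suppose that the source is outside both bodies. Then $C^{12}-C^1-C^2+C^0$ has zero initial data and zero boundary data on the cavity wall. Its boundary data on $B_2$ are those of $C^0-C^1$, which vanish until $t=r_1+\delta$. Likewise its data on $B_1$ vanish until $t=r_2+\delta$. Hence it vanishes near the source until $t=r_1+r_2+\delta\ge2\delta$. If the source is inside $B_1$, only $C^0-C^2$ remains, and this vanishes near the source until $t=2r_2\ge2\delta$. The case of $B_2$ is symmetric. After smearing in $t$ the kernels are smooth, and integration over the diagonal gives the claim.

Now take $N$ from (\ref{GN}). The Fourier transform of $Ne^{-\tau k^2}$ is a distribution supported in $[-2a,2a]$, convolved with a Gaussian of width of order $\sqrt\tau$. On $|t|\ge a+\delta$ it tends to zero in every Schwartz seminorm. Pairing it with $\Theta$, we get ${\cal T}[Ne^{-\tau k^2}]\to0$. Since $k=N(k)-G(k)$, dominated convergence gives
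\begin{equation}
U=U_{\rm QED}.
\end{equation}
Thus {\em an exact gas reproduces the QED interaction between any two such conductors more than a distance $a$ apart.}

\section{The Lowest Energy of the Vacuum}\label{energy}

Equation (\ref{crude}) gives only $\rho\ge3|P_C(a)|\approx0.123/a^4$. To find the true minimum we rescale so that $a=1$. By (\ref{class}), we have to approximate $1/|k|$ from below by $H(k)/k$, with weight $k^4$. This is a Beurling-Selberg problem in the class solved by Carneiro and Littmann \cite{CL}, from whom we take the idea of interpolating at the zeros of a Bessel function. The direct construction below also gives a closed form and the bound $f\le1$.

Let
\[
A(z)=\frac{3(\sin z-z\cos z)}{z^3}=\frac34\int_{-1}^1(1-x^2)e^{izx}dx,
\]
which equals $3\sqrt{\pi/2}\,z^{-3/2}J_{3/2}(z)$. Its zeros are simple and lie at $\pm\xi_j$, where the $\xi_j$ are the positive roots of $\tan\xi=\xi$. The integral shows that $|A(z)|\le e^{|{\rm Im}\,z|}$, and that $A(i\kappa)\ge1$ for real $\kappa$. For $k>0$ define
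\begin{equation}
f_*(k)=\frac{2k}\pi A(k)^2\int_0^\infty\frac{d\kappa}{(k^2+\kappa^2)A(i\kappa)^2}.\label{fstar}
\end{equation}
Then $0\le f_*\le A^2\le1$ and $f_*(\xi_j)=0$. Also $f_*=1-H_*$, where
\[
H_*(z)=\frac{2z}\pi\int_0^\infty\frac{1-A(z)^2/A(i\kappa)^2}{z^2+\kappa^2}\,d\kappa .
\]

The integrand is even and entire in $z$. One of the circles of radius $1$, $2$ or $3$ about $z$ stays at least $\frac12$ away from both points $\pm i\kappa$. By the maximum principle, the integrand is at most $4(1+e^{2|{\rm Im}\,z|+6})$ in modulus. When $\kappa\ge2|z|+6$ the factor $4$ may be replaced by $4/(3\kappa^2)$. So $H_*$ is odd and of type $2$.

The formula \cite{GR}
\[
\int_0^\infty\frac{kJ_{3/2}(k)^2}{k^2+\kappa^2}\,dk=I_{3/2}(\kappa)K_{3/2}(\kappa)
\]
gives $\int_0^\infty k^3f_*\,dk=M$, where
\begin{align}
M&=\frac2\pi\int_0^\infty\kappa^3\frac{K_{3/2}(\kappa)}{I_{3/2}(\kappa)}\,d\kappa\nonumber\\
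&=\int_0^\infty\frac{\kappa^3(1+\kappa)e^{-\kappa}}{\kappa\cosh\kappa-\sinh\kappa}\,d\kappa\approx4.68 .
\end{align}
Hence $f_*$ is an exact gas.

To compare it with the others we use the quadrature formula of Frappier and Olivier, in the form due to Grozev and Rahman \cite{quad}. If $Y$ is even and of type $2$, and $k^4Y$ is integrable, then
\[
\int_0^\infty k^4Y\,dk=\sum_j\frac{2\xi_j^3\,Y(\xi_j)}{J_{3/2}'(\xi_j)^2}.
\]
The weights are equal to $\pi\xi_j^2(1+\xi_j^2)$. For any exact gas, $Y=(H_*-H)/k$ meets these conditions. We obtain the sum rule
\begin{equation}
\int_0^\infty k^3f\,dk=M+\pi\sum_j\xi_j(1+\xi_j^2)f(\xi_j),\label{sumrule}
\end{equation}
whose right side is at least $M$.

If it equals $M$, then $f$ vanishes at every $\xi_j$. These zeros are at least double, because $f\ge0$. Put $D(z)=z^3[H_*(z)-H(z)]$. Its quotient by $z^4A(z)^2=9(\cos z-z^{-1}\sin z)^2$ is then entire. Since $D$ is integrable and of type $2$, we have $|D(z)|\le Ce^{2|{\rm Im}\,z|}$. On the circles $|z|=n\pi$ with $n$ large, $|z^4A^2|$ is at least a fixed positive multiple of $e^{2|{\rm Im}\,z|}$. So the quotient is constant, by Liouville's theorem. The constant is zero, because $k^4A^2$ is not integrable.

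We have proved that {\em every exact gas satisfies}
\begin{equation}
\rho\ge\frac M{2\pi^2}\frac{\hbar c}{a^4}\approx0.237\,\frac{\hbar c}{a^4},\label{rho1}
\end{equation}
{\em with equality only for $f(k)=f_*(ak)$.} The minimizer obeys the exclusion principle $f\le1$, although we did not impose it.

The function $f_*$ is not monotonic, while the equilibrium distributions are. So let $f$ be exact and non-increasing. Then $H'\ge0$ on the real line, and $\int_{-\infty}^\infty H'=2$. A non-negative integrable function of type $2$ is the squared modulus of a function of type $1$ \cite{Boas}. Therefore
\begin{equation}
H'(k)=\Big|\int_{-1}^1u(x)e^{ikx}dx\Big|^2,\quad\int_{-1}^1|u|^2dx=\frac1\pi .\label{u}
\end{equation}
We proceed as Bohman did for the second moment \cite{Bohman}, extending $u$ by zero. The theorems of Fubini and Plancherel give
\[
\int_0^\infty k^3f\,dk=\frac14\int_0^\infty k^4H'\,dk=\frac14\,\frac{\int|u''|^2}{\int|u|^2}.
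\]
The energy is finite exactly when $u''$ is square integrable on the whole line, which forces $u=u'=0$ at $\pm1$. Conversely, each real, even, normalized $u$ of this kind defines an exact non-increasing gas through (\ref{u}).

The last ratio is the Rayleigh quotient of a clamped beam. Its minimum is $\lambda^4$, where $\lambda\approx2.365$ is the first positive root of $\cos2\lambda\cosh2\lambda=1$. It is attained by $u\propto\cos\lambda x/\cos\lambda-\cosh\lambda x/\cosh\lambda$. Thus {\em for exact non-increasing gases the optimal bound is}
\begin{equation}
\rho\ge\frac{\lambda^4}{8\pi^2}\frac{\hbar c}{a^4}\approx0.396\,\frac{\hbar c}{a^4}.\label{rho2}
\end{equation}

These constants are stable under small errors. Let $f_n\le1$ be gases of bounded energy with $|P/P_C-1|\le\epsilon_n$ on $[a,b_n]$, where $\epsilon_n\to0$ and $b_n\to\infty$. A subsequence converges weak-$*$ in $L^\infty$ to a gas $f$ with $\rho\le\liminf\rho_n$. This limit is non-increasing if the $f_n$ are.

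Comparison of the sum with the integral shows that the bracket in (\ref{kernel}) is at most $hk^2$ in modulus. So the modes with $k>\Lambda$ contribute at most $h\rho_n/\Lambda$ to the pressure. It follows that the pressures converge, and $f$ is exact. The two minimizers found above are admissible for every $\epsilon$ and $b$. Hence, {\em among gases with $f\le1$ and accuracy $\epsilon$ on $[a,b]$, the least energy density tends to the value (\ref{rho1}) as $\epsilon\to0$ and $b\to\infty$.} For non-increasing gases it tends to (\ref{rho2}).

\section{The Lowest Temperature of the Vacuum}\label{temp}

We write the Fermi-Dirac function as
\begin{equation}
f(k)=\frac1{e^{\beta k-s}+1},\qquad\beta=\frac{\hbar c}{k_BT},\label{FD}
\end{equation}
where $s=-\alpha=\beta k_c$. When $s>0$, as in \cite{SF}, its steepest slope is $\beta/4$. We therefore extend the notion of temperature to any smooth non-increasing distribution by defining $k_BT=\hbar c/(4\sup|f'|)$.

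For $a=1$, equation (\ref{u}) and the Cauchy-Schwarz inequality give $|f'|\le2\int|u|^2=2/\pi$. This value is approached at $k=0$ by smooth even functions $u$, supported in $(-1,1)$, which tend to a constant in $L^2$. So {\em every exact non-increasing gas, whatever its statistics, has}
\begin{equation}
k_BT\ge\frac\pi8\,\frac{\hbar c}a,\label{T1}
\end{equation}
{\em and the constant cannot be increased.}

The Fermi-Dirac gas is not exact, and for it we must study the relative error $\Delta=P/P_C-1$. We allow any real $s$, and put
\[
x=2\pi d/\beta,\qquad X=2\pi a/\beta,\qquad\nu=s/\pi .
\]
Let $f_+=1/(e^{\beta k+s}+1)$. Then $f(0)+f_+(0)=1$, and
\[
-(f+f_+)'=\ell(k-k_c)+\ell(k+k_c),
\]
where $\ell(k)=\frac\beta4\,{\rm sech}^2\frac{\beta k}2$ is a probability density. Its Fourier transform is $y/\sinh y$, with $y=\pi t/\beta$. Its second and fourth moments give
\begin{equation}
\int_0^\infty k^3(f+f_+)\,dk=\frac{\pi^4}{4\beta^4}\Big(\nu^4+2\nu^2+\frac7{15}\Big).\label{FDenergy}
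\end{equation}

Integration by parts shows that the sine transform of $f+f_+$ is $t^{-1}(1-y\cos\nu y/\sinh y)$. From (\ref{S}) and (\ref{poisson}) we get the exact expression
\begin{align}
\Delta&=-\frac{x^4}{6\zeta(4)}\,W''(x)-R,\label{Delta}\\
W(x)&=\sum_{m=1}^\infty\frac{\cos m\nu x}{m^3x\sinh mx},\nonumber
\end{align}
where $R$ is the value of $P/P_C$ for the gas $f_+$. The thermal damping in $W$ is the one familiar from magnetic oscillations in metals \cite{Shoenberg}. For $s>0$ we expand $f_+$ in exponentials and use (\ref{MB}) to obtain
\begin{equation}
|R|\le\frac1{e^s-1},\qquad e^sR\to1\ \text{ as }s,x\to\infty.\label{R}
\end{equation}

Let $s>0$ and $x_j=j\pi/\nu$, for $j\ge1$. Since $\sinh mx\ge m\sinh x$, the first term of $W$ dominates at these points:
\[
(-1)^jW(x_j)\ge\frac{2-\zeta(4)}{x_j\sinh x_j}.
\]
Suppose that $|\Delta|\le\epsilon$ on $[x_j,x_{j+2}]$, and put $\eta=\epsilon+1/(e^s-1)$. Then $|W''|\le\eta\,\zeta(4)(x^{-2})''$ on that interval. A second difference is an integral of the second derivative against a non-negative weight. Hence
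\begin{align*}
\frac{2-\zeta(4)}{x_j\sinh x_j}&\le|W(x_j)-2W(x_{j+1})+W(x_{j+2})|\\
&\le\frac{\eta\,\zeta(4)}{x_j^2}\Big[1-\frac{2j^2}{(j+1)^2}+\frac{j^2}{(j+2)^2}\Big].
\end{align*}
The bracket equals $\frac{11}{18}$, $\frac{13}{36}$ and $\frac{47}{200}$ for $j=1,2,3$, and is always at most $6/j^2$. So it never exceeds $\frac{11}{18}$, and
\begin{equation}
\frac{x_j}{\sinh x_j}\le0.73\Big(\epsilon+\frac1{e^s-1}\Big).\label{key}
\end{equation}

We first apply this with $\epsilon=0.05$ on the range $a\le d\le4a$. Suppose that $X\le5/2$. By (\ref{crude}), $\int k^3f\ge0.95\pi^4/(40a^4)$. The energy increases with $s$. So (\ref{FDenergy}) shows that $p=X\max(\nu,0)$ satisfies
\[
p^4+2X^2p^2+\tfrac7{15}X^4\ge0.095\,(2\pi)^4>148 .
\]
This forces $p>2.59$, and so $s=\pi p/X>3.25$ and $\eta<0.091$.

Take the first $j\ge1$ with $x_j\ge X$. If $j=1$, then $x_1=\pi X/p<1.22X$. If $j\ge2$, then $\pi/\nu\le x_{j-1}<X$. In both cases $x_j<2X\le5$ and $x_{j+2}<4X$. Now (\ref{key}) gives $5/\sinh5<0.0665$. This is false, since $5/\sinh5>0.067$. Therefore {\em a Fermi-Dirac gas that reproduces the Casimir force within 5\% for $a\le d\le4a$ has, whatever its affinity,}
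\begin{equation}
k_BT>\frac5{4\pi}\,\frac{\hbar c}a .\label{T2}
\end{equation}

How fast must $T$ grow as the accuracy improves? Fix any $b$ with $a<b\le\infty$. Consider a sequence of Fermi-Dirac gases with $|\Delta|\le\epsilon\to0$ for $a\le d\le b$. None of the following can happen along a subsequence:

\begin{description}

\item[$s\to-\infty$] The bound in (\ref{R}), with $s$ replaced by $-s$, would give $P/P_C\to0$.

\item[$s$ has a finite limit] The error $\Delta$ depends only on $(x,s)$. It is continuous in both, and (\ref{P}) shows that it is analytic in $x>0$. Uniformly for bounded $s$, it tends to $-1$ as $x\to0$, by (\ref{crude}), and to $f(0)-1=-1/(e^s+1)$ as $x\to\infty$, by the Euler-Maclaurin formula. So $X$ would have a finite positive limit point. For the limiting $s$, the error would vanish on an interval, and hence for all $x$. This contradicts the two limits.

\item[$s\to\infty$ and $k_c$ has a finite limit $k_0$] By dominated convergence, $2\pi^2P$ would tend to
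\[
h^3\sum_{0<nh<k_0}n^2(k_0-nh)-\frac{k_0^4}{12}.
\]
On a suitable subinterval this is a polynomial in $h$, and it must equal $2\pi^2P_C=-h^4/120$. The constant term forces $k_0=0$, and then the polynomial is zero.

\end{description}

Thus $s\to\infty$ and $k_c\to\infty$. Consecutive points $x_j$ correspond to separations $\pi/(2k_c)$ apart, so the first three of them beyond $X$ eventually lie in the given range. They are all equal to $X+o(1)$, and (\ref{key}) shows that $X\to\infty$.

When $s$ and $x$ are both large, the leading part of $W''$ comes from differentiating $\cos\nu x$ twice. The remaining parts are smaller than its amplitude by a factor $O(1/\nu+e^{-x})$. Uniformly for $x\ge X$, then,
\begin{equation}
\Delta=\frac{30}{\pi^6}s^2x^3e^{-x}[\cos\nu x+o(1)]-e^{-s}[1+o(1)].\label{asym}
\end{equation}
At the first $x\ge X$ with $\cos\nu x=-1$ both terms are negative, so neither can exceed $\epsilon$ in modulus. Let $L=\ln(1/\epsilon)$. The second term gives $s\ge L+o(1)$. The first then gives
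\[
X-3\ln X\ge L+2\ln L-\ln(\pi^6/30)+o(1).
\]
In particular $X\ge L$ eventually, and so $X\ge X_\epsilon+o(1)$, where $X_\epsilon=L+5\ln L-\ln(\pi^6/30)$.

Conversely, fix $\theta>0$, and take $s=L+\ln L$ and any $X\ge X_\epsilon+\theta$. Since $x^3e^{-x}$ decreases for $x\ge3$, equation (\ref{asym}) gives
\[
|\Delta|\le\epsilon\,(e^{-\theta}+1/L)[1+o(1)]<\epsilon
\]
for all $d\ge a$, once $\epsilon$ is small.

Let $T_\epsilon$ be the infimum of the temperatures at which some Fermi-Dirac gas has accuracy $\epsilon$ for $a\le d\le b$. We have shown that, {\em for every $b>a$ and as $\epsilon\to0$,}
\begin{equation}
k_BT_\epsilon=\frac{\hbar c}{2\pi a}\Big[\ln\frac1\epsilon+5\ln\ln\frac1\epsilon-\ln\frac{\pi^6}{30}+o(1)\Big].\label{T3}
\end{equation}

\section{Remarks}

\begin{itemize}

\item Our results concern the gas model. They do not show that the QED vacuum is a thermal state, and the Casimir force can be derived with no reference to zero-point energy \cite{Jaffe}. Even within the model the force cannot fix $T$, since the construction above works at all higher temperatures.

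\item In \cite{MSP} the cutoff multiplies the energy of a mode instead of its pressure. For bounded $f$ the exact gases are the same. Indeed, the energy per unit volume between the plates is then given by (\ref{saw}), with $F$ replaced by $F_E(q)=\int_q^\infty k^2f\,dk$. The same inversion shows that it equals $-\pi^2/(720d^4)$ for $d\ge a$ if and only if $F_E(|q|)+|q|^3/3$ is of type $2a$. This means that $k^2(1-f)$ extends to an odd function of type $2a$, which for bounded $f$ is (\ref{class}). So (\ref{rho1}) is the optimal form of the estimate in \cite{MSP}.

\item Lamoreaux \cite{Lam} reported agreement at the 5\% level in the range from $0.6$ to $6\,\mu$m. With $a=0.6\,\mu$m, equation (\ref{T2}) gives $T>1500$~K. This figure is only an illustration. The experiment used a curved surface and real metals, while we assume ideal plates and a uniform bound on the error.

\item The constants in (\ref{rho1}), (\ref{rho2}), (\ref{T1}) and (\ref{T3}) are optimal. We do not claim this for (\ref{T2}), and we have not determined the least energy density at a fixed $\epsilon>0$.

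\end{itemize}

\end{document}
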